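\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CT}{\operatorname{CT}}
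\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\spn}{\operatorname{span}_{\Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Linear independence of cuspidal periods]
{Periods and Quasi-Periods of Cusp Forms:\\
Linear Independence in the Weight and in the Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67, 11J72; Secondary 11F11, 12H05}
\keywords{period polynomial, critical $L$-value, quasi-period,
weakly holomorphic modular form, linear independence}

\begin{document}
\raggedbottom

\begin{abstract}
The periods and quasi-periods of cusp forms are the critical values
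$\Lambda(F,s)$ of weakly holomorphic cusp forms $F$ with rational Fourier
coefficients.  We prove two analogues of the Ball--Rivoal theorem for these
numbers.

In level one, the values $(2\pi)^{k/2}\Lambda(F,s)$, with $F$ of weight
$k\le K$ and $s$ odd, $3\le s\le k-3$, span a rational vector space of
dimension at least $c\sqrt K$.  For each even weight $k\ge4$ and each single
critical point $s$, including the central point, the values $\Lambda(F,s)$ in
squarefree level $M$ span a space of dimension at least
$ck^{-1}(2^{\omega(M)}/\log M)^{1/2}-1$.  Both families therefore contain
infinitely many numbers that are linearly independent over $\Q$.  The proofs
combine an auxiliary function that is small along the path of integration,
denominator bounds from Serre duality, and a division property modulo exact
forms.
\end{abstract}

\maketitle

\section{Introduction}

The coefficients of the period polynomial of a cusp form are its critical
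$L$-values.  Their sizes are known well enough to locate the zeros of this
polynomial \cite{CFI,JMOS} and to study those of its analogues for derivatives
\cite{DR,Jin}.  Far less is known about their arithmetic nature.  Manin
\cite{Manin} reduced the critical values of an eigenform to two periods, and
Kohnen \cite{Kohnen} conjectured that rationality of periods is incompatible
with rationality of Fourier coefficients.  For Eisenstein series the unknown
periods are the odd zeta values, which span an infinite-dimensional space over
$\Q$ by the theorem of Ball and Rivoal \cite{BR}.  We prove two theorems of
this kind for the periods and quasi-periods of cusp forms, one in level one
and one in every fixed even weight $k\ge4$.

Let $M$ be squarefree, let $k$ be even, and put $q=e^{2\pi i\tau}$ and
$D=q\,d/dq$.  Write $M_k^!(M)$ for the space of modular forms of weight $k$ on
$\Gamma_0(M)$ that are holomorphic on the upper half-plane $\HH$ and
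meromorphic at the cusps.  Let $S_k^!(M)$ be the subspace of forms with zero
constant term at every cusp.  A form is \emph{rational} if its Fourier
coefficients are, and a subscript $\Q$ denotes the rational forms in a space.
The quotient $S_k^!(1)_\Q/D^{k-1}M_{2-k}^!(1)_\Q$ is the cuspidal de Rham
cohomology of level one \cite{Guerzhoy,KS,BH}.  Holomorphic cusp forms make up
half of it.  Their integrals are the classical periods, and the integrals of
the remaining classes are the quasi-periods.

For $F=\sum a(n)q^n\in S_k^!(1)$ and an integer $1\le s\le k-1$, the critical
value is defined by splitting the Mellin integral \cite{BFK}:
\begin{equation}
 \Lambda(F,s)=I(F,s)+i^kI(F,k-s),\qquad
 I(F,s)=\sum_{n\ne0}a(n)\frac{\Gamma(s,2\pi n)}{(2\pi n)^s},
 \label{eq:Lambda-one}
\end{equation}
where $\Gamma(s,x)=(s-1)!\,e^{-x}\sum_{\nu<s}x^\nu/\nu!$.  For $M>1$, let
$S_k^\circ(M)$ consist of the forms in $S_k^!(M)$ with no pole at $0$ or
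$\infty$.  For any form vanishing at these two cusps we use the convergent
integral
\begin{equation}
 \Lambda(F,s)=\int_0^\infty F(iy)y^{s-1}\,dy.
 \label{eq:Lambda-M}
\end{equation}
For a holomorphic cusp form both definitions give
$(2\pi)^{-s}\Gamma(s)L(F,s)$.  We study the following subspaces of $\R$:
\begin{align*}
 \cP_K&=\spn\bigl\{(2\pi)^{k/2}\Lambda(F,s):
   k\le K,\ F\in S_k^!(1)_\Q,\ 3\le s\le k-3,\ s\text{ odd}\bigr\},\\
 \cP_{k,s}(M)&=\bigl\{\Lambda(F,s):F\in S_k^\circ(M)_\Q\bigr\}.
\end{align*}
Both are finite-dimensional, because the values depend only on a cohomology
class.  The cuspidal counterpart of the question settled by Ball and Rivoal is
the following.

\begin{problem}
\label{prob:main}
Is $\dim_\Q\cP_K$ unbounded?  For fixed $k$ and $s$, is
$\dim_\Q\cP_{k,s}(M)$ unbounded?
\end{problem}

The definitions exclude the easy sources of growth.  In level one, the
endpoints $s=1,k-1$ would contribute distinct powers of $\pi$ through exact
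forms, so they are omitted.  The factor $(2\pi)^{k/2}$ is the normalization at
the centre of the functional equation.  With it, the Legendre relation between
periods and quasi-periods \cite{BH} involves the same power of $\pi$ in every
weight.  Squarefree level rules out complex multiplication, and also the Gauss
sums that twisting would introduce.

\subsection*{Main results}
Both parts of Problem~\ref{prob:main} have a positive answer.

\begin{theorem}[Level one and growing weight]
\label{thm:weight}
There is an absolute constant $c>0$ such that, for all $K\ge12$,
\[
 \dim_\Q\cP_K\ge c\sqrt K.
\]
\end{theorem}

In the second theorem the weight and the critical point are fixed, so the
choice of normalization plays no role.  Let $\omega(M)$ be the number of prime
factors of $M$; thus $X_0(M)$ has $2^{\omega(M)}$ cusps.

\begin{theorem}[Fixed weight and growing level]
\label{thm:level}
There is an absolute constant $c>0$ such that, for every even $k\ge4$, every
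integer $1\le s\le k-1$, and every squarefree $M>1$,
\[
 \dim_\Q\cP_{k,s}(M)\ge
 \frac ck\left(\frac{2^{\omega(M)}}{\log M}\right)^{1/2}-1.
\]
\end{theorem}

When $M$ is the product of the primes up to a growing bound, the right-hand
side is $\exp\bigl((\tfrac12\log2+o(1))\log M/\log\log M\bigr)$ for fixed $k$.
Rational forms have bounded denominators, so we obtain the next statement.

\begin{corollary}[Infinitely many independent critical values]
\label{cor:infinite}
Fix an even $k\ge4$ and an integer $1\le s\le k-1$.  There are weakly
holomorphic cusp forms $F_1,F_2,\ldots$ of weight $k$ and squarefree level,
with integer coefficients, whose values $\Lambda(F_i,s)$ are linearly
independent over $\Q$.  In particular, for every $\Omega\in\C^\times$ and every
number field $L$, at most $[L:\Q]$ of the quotients $\Lambda(F_i,s)/\Omega$
lie in $L$.
\end{corollary}

\subsection*{Outline of the proof}
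In both theorems a fixed nonzero period is written as a rational combination
of very small periods of controlled height.

\medskip
\noindent\emph{Heights and small functions (Section~\ref{sec:tools}).}
By Serre duality, the cohomology class of a form of weight $k$ with poles of
order $m$ has coordinates with denominator $e^{O(km)}$.  Suppose that about
$Nm$ functions with poles of order at most $m$ are available.  The box
principle gives a combination $R$ of them, with coefficients at most $e^{hm}$,
whose size on the path of integration is $\exp(-c\,m\sqrt{Nh})$.  The periods
of all products $Rf$, with $f$ of moderate size, are then small.  If they span
a fixed nonzero period, Cramer's rule bounds the dimension from below.

\medskip
\noindent\emph{Many cusps (Section~\ref{sec:level}).}
In level $M$, the number $N$ is essentially the number of cusps, while the
denominators depend only on the order of the pole at each cusp.  The spanning
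property comes from a division lemma: modulo exact forms, every cusp form is
divisible by $R$.

\medskip
\noindent\emph{Closed geodesics (Sections~\ref{sec:geodesic}
and~\ref{sec:weight}).}
In level one we integrate along a closed geodesic and take imaginary parts,
which removes the Eisenstein periods.  Adjoining the quadratic form of the
geodesic and its derivatives to the ring of modular forms gives $N\asymp K^2$,
against denominators $e^{O(Km)}$.  Here the spanning property follows from a
determinant argument in a differential module.

\subsection*{Related work}
Our starting point is Jin's study \cite{Jin} of derivative period polynomials.
We consider the coefficients of the same polynomials at derivative order zero,
but use no result of that paper.  Rational structures defined by periods, and
their relation to cycle integrals, are due to Kohnen--Zagier \cite{KZ} and
Katok \cite{Katok}.  For periods of weakly holomorphic forms see
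\cite{BGKO,BFK,BH,DD}.  In weight two, all linear relations between periods are
described by the theory of $1$-periods \cite{HW}, which does not apply in
higher weight.  Beukers \cite{Beukers} obtained irrationality statements from
modular forms of a few small weights and levels.  We know of no earlier
unbounded lower bound for either space in Problem~\ref{prob:main}.

On the Eisenstein side, Fischler \cite{Fischler} used Siegel's lemma to raise
the logarithmic bound of \cite{BR} to one of square-root type.  The analogue of
the level aspect is the Chowla--Milnor problem, for which Lai--Li \cite{LaiLi}
proved a logarithmic bound and Li \cite{Li} a bound of square-root type.
Periods of products of test functions appear in the Hankel determinants of
\cite{Zudilin,FLSZ}.  We claim no novelty for the general Diophantine tools.
The criterion in Proposition~\ref{prop:criterion} is Siegel's \cite{Siegel},
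Lemma~\ref{lem:small} is an auxiliary function in the manner of Waldschmidt
\cite{Waldschmidt}, and the determinant in Proposition~\ref{prop:zero} follows
Shidlovskii \cite{Shidlovskii}.  The work here lies in finding modular settings
in which the gain exceeds the denominators, and in proving the spanning
property in each.

\subsection*{Scope}
These results fall short of Kohnen's conjecture.  They treat periods and
quasi-periods together, and the method does not separate the two.  They give
independence over $\Q$, not over $\overline\Q$, and they do not prove the
irrationality of a critical value of any prescribed eigenform.  Derivatives of
$L$-functions are not covered, since the argument needs a functional that
vanishes on exact forms.

\section{Denominators, small functions, and division}
\label{sec:tools}

This section collects the tools shared by the two proofs.  The parameter $m$
always tends to infinity after all other data have been fixed.  Implied
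constants may depend on those data, but the constants $C_1,C_2,C_3$ are
absolute.

\subsection{Expansions at the cusps}

The cusps of $\Gamma_0(M)$ are the points $W_d\infty$ for $d\mid M$, where
$W_d$ is an Atkin--Lehner matrix scaled to determinant one.  We call
$W_d\infty$ the cusp $d$, so that the cusps $1$ and $M$ are $\infty$ and $0$.
The expansion of a form $F$ of even weight $\kappa$ at the cusp $d$ is the
$q$-series $F_d=F|_\kappa W_d$.  We write $\CT$ for the constant term of a
$q$-series, and use three standard facts.

\begin{enumerate}
\item[(F1)] A rational form has rational coefficients with bounded denominators
at every cusp.  A subspace of $M_\kappa^!(M)$ defined by lower bounds for the
orders at the cusps has a rational basis.  After multiplication by a power of
$\Delta$, this follows because the holomorphic forms have an integral basis and
the operators $W_d$ preserve rationality.
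\item[(F2)] Bol's identity holds: $D^{k-1}(G|_{2-k}g)=(D^{k-1}G)|_kg$ for
$g\in\SL_2(\R)$ and holomorphic $G$.
\item[(F3)] Let $k\ge2$ and $N_0\ge0$, and let $t_d$ be Laurent polynomials in
$q$ of degree at most $N_0$.  There is $G\in M_{2-k}^!(M)$ with
$G_d=t_d+O(q^{N_0+1})$ for all $d\mid M$ if and only if
$\sum_d\CT(t_dg_d)=0$ for every $g\in M_k^!(M)$ with poles of order at most
$N_0$.  This is Serre duality on $X_0(M)$; compare \cite[\S3]{Borcherds}.
\end{enumerate}

We say that a set of rational forms has \emph{size at most $B$} if all their
expansions, at all cusps, have a common denominator at most $B$ and are bounded
by $B$ on the line $\im\tau=1$.

\subsection{A criterion for the dimension}

\begin{lemma}[Coordinates on cohomology]
\label{lem:coordinates}
For each $M$ and even $k\ge2$ there is a linear map
$\lambda_k:M_k^!(M)_\Q\to\Q^v$, with $v$ finite, having these properties.
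\begin{enumerate}
\item[(i)] If $\lambda_k(F)=0$, then $F=D^{k-1}G$ for some
$G\in M_{2-k}^!(M)$ with zero constant term at every cusp.
\item[(ii)] If a set of forms has size at most $B$ and poles of order at most
$t$, then its image has entries $O(B)$ and a common denominator $O(3^{kt}B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N_0$ so that no nonzero holomorphic form of weight $k$ is
$O(q^{N_0+1})$.  For $F_d=\sum a_d(n)q^n$, put
\[
 t_d=\sum_{n\le N_0,\ n\ne0}n^{1-k}a_d(n)q^n.
\]
The coordinates of $\lambda_k(F)$ are the constant terms $a_d(0)$ and the
numbers $\sum_d\CT(t_dg_d)$, where $g$ runs through a rational basis of the
forms of weight $k$ with poles of order at most $N_0$.

If all coordinates vanish, (F3) gives $G$ with $G_d=t_d+O(q^{N_0+1})$.  By
(F2), the form $F-D^{k-1}G$ is $O(q^{N_0+1})$ at every cusp, so it is zero.
This proves (i).

In (ii) we have $|a_d(n)|\le Be^{2\pi n}$.  Each $g_d$ converges absolutely at
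$q=e^{-2\pi}$, so the entries are $O(B)$.  The $g_d$ have bounded denominators
and $\operatorname{lcm}(1,\ldots,t)\le3^t$, which gives the denominator bound.
\end{proof}

\begin{proposition}[Dimension criterion]
\label{prop:criterion}
Let $\cV$ be a subspace of $\bigoplus_{2\le k\le K}M_k^!(M)_\Q$, the sum being
over even $k$, and let $\Pi:\cV\to\R$ be $\Q$-linear.  Assume that $\Pi$
vanishes on every tuple $(D^{k-1}G_k)_k\in\cV$ in which the
$G_k\in M_{2-k}^!(M)$ have zero constant terms.  Let $\xi\ne0$ and
$\alpha,\eta,\beta>0$.  Suppose that for all large $m$ there is a finite set
$\cF_m\subset\cV$ such that
\begin{enumerate}
\item[(a)] the components of its elements have poles of order at most
$\alpha m$ and form a set of size at most $e^{\eta m}$;
\item[(b)] $|\Pi(F)|\le e^{-\beta m}$ for all $F\in\cF_m$;
\item[(c)] $\xi\in\spn\Pi(\cF_m)$.
\end{enumerate}
Then $\dim_\Q\Pi(\cV)\ge\beta/(2\eta+4\alpha K)$.
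\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coordinates}(i), $\Pi$ factors through
$\lambda=\bigoplus\lambda_k$, so $\delta=\dim\Pi(\cV)$ is finite.  Extend the
induced map $\lambda(\cV)\to\Pi(\cV)$ to the whole coordinate space, and choose
a basis of $\Pi(\cV)$ in which it has an integer matrix.

Put $a=\eta+2\alpha K$.  For large $m$, Lemma~\ref{lem:coordinates}(ii) shows
that $\lambda(\cF_m)$ has entries at most $e^{am}$ and a common denominator
$d_m\le e^{am}$.  Thus the numbers $d_m\Pi(F)$, for $F\in\cF_m$, have integer
coordinates $O(e^{2am})$.  Choose among them a basis $x_1,\ldots,x_r$ of their
span; here $1\le r\le\delta$.  By (c), $\xi=\sum c_ix_i$ with $c_i\in\Q$.
Cramer's rule, applied to a nonzero integer minor of order $r$, gives
$c_i=O(e^{2am(r-1)})$.  Hence
\[
 0<|\xi|\ll e^{2am(\delta-1)}e^{am}e^{-\beta m}.
\]
Letting $m\to\infty$ gives $2a\delta\ge\beta$.
\end{proof}

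\subsection{The auxiliary function}

\begin{lemma}[A small integer combination]
\label{lem:small}
Let $f_1,\ldots,f_N$ be holomorphic and bounded by $e^h$ on the disjoint union
of $J$ closed discs.  Suppose that
\[
 U\ge h\ge10,\qquad N\le e^h,\qquad Nh\ge110JU^2.
\]
Then there are integers $c_\nu$, not all zero, with $|c_\nu|\le e^h$, such that
$|\sum c_\nu f_\nu|\le e^{-U}$ on the concentric discs of half the radius.
\end{lemma}

\begin{proof}
Rescale each disc to $|z|\le2$, and put $T=\lceil8U\rceil\le9U$.  A combination
with $|c_\nu|\le e^h$ is bounded by $e^{3U}$, so its $t$-th Taylor coefficient
on each disc is at most $2^{-t}e^{3U}$.

There are more than $e^{Nh}$ integer vectors with $0\le c_\nu\le e^h$.  To each
attach the real and imaginary parts of the first $T$ Taylor coefficients on all
the discs.  Dividing $[-e^{3U},e^{3U}]$ into at most $e^{6U}$ intervals of
length at most $e^{-2U}$ gives at most $e^{12JTU}\le e^{108JU^2}$ boxes.  Two
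vectors therefore lie in the same box.  On $|z|\le1$, the combination given by
their difference is at most
$\sqrt2\,Te^{-2U}+2^{1-T}e^{3U}\le e^{-U}$.
\end{proof}

\subsection{Division modulo exact forms}

Let $\cL_\kappa$ be the line bundle on $X_0(M)$ whose local sections are the
forms of weight $\kappa$ that are holomorphic, also at the cusps.

\begin{lemma}[Division lemma]
\label{lem:division}
Let $F_*$ be a holomorphic cusp form of weight $k$ on $\Gamma_0(M)$.  Let $Y$
be a divisor supported on the cusps, with all coefficients at least $-1$, and
let $Z$ be any effective divisor.  If $\deg Y-k\deg Z$ exceeds a constant
depending only on $M$ and $k$, then there is $G\in H^0(\cL_{2-k}(Y))$ with
\[
 F_*-D^{k-1}G\in H^0(\cL_k(Y-Z)).
\]
\end{lemma}

\begin{proof}
At each point $P$ of $Z$ choose a local section $G_P$ of $\cL_{2-k}(Y)$ with
$D^{k-1}G_P=F_*$.  At a cusp, integrate the $q$-expansion termwise.  At an
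interior point, take any $(k-1)$-fold primitive and average it over the finite
stabilizer, using (F2).

The degree hypothesis gives $H^1(\cL_{2-k}(Y-kZ))=0$.  So there is a global
section $G$ of $\cL_{2-k}(Y)$ such that $G_P-G$ is a section of
$\cL_{2-k}(Y-kZ)$ near each $P$.  The form $F_*-D^{k-1}G$ is a section of
$\cL_k(Y)$, and near $P$ it equals $D^{k-1}(G_P-G)$.

At a cusp, $D$ does not lower the order in $q$.  At an interior point of
ramification index $\epsilon$ and multiplicity $e\ge1$ in $Z$, the order of
$D^{k-1}(G_P-G)$ in $\tau$ is at least
$k\epsilon e-(k-1)\ge\epsilon e$.  Both cases give the required vanishing
along $Z$.
\end{proof}

We shall use the lemma to solve equations $F_*=RF+D^{k-1}G$ for $F$ and $G$,
with $F_*$ and $R$ rational.  By (F1), such an equation is a linear system with
rational coefficients.  A complex solution therefore implies a rational one in
the same spaces.

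\section{Fixed weight and growing level}
\label{sec:level}

Fix an even $k\ge4$, an integer $1\le s\le k-1$, and a squarefree $M>13$ with
$\omega(M)\ge2$.  Let $\Sigma$ be the set of cusps other than $0$ and $\infty$,
also viewed as a divisor, and put $r=|\Sigma|=2^{\omega(M)}-2$.  Let
$V_\kappa(t)$ be the space of rational forms of weight $\kappa$ that vanish at
$0$ and $\infty$ and have poles of order at most $t$ on $\Sigma$.  We first
construct bases of these spaces whose growth rate does not depend on $M$.

\subsection{Bases with uniform growth}

\begin{lemma}[A modular unit with one pole]
\label{lem:unit}
There is a rational $u\in M_0^!(M)$ whose only pole is at $\infty$, of order
$\nu>0$, with the following property.  Its expansions $u_e$ have a common
denominator at most $e^{C_1\nu}$, and if $o_e$ is the order of $u_e$, then
\[
 |q^{-o_e}u_e(\tau)|\le e^{C_1\nu}
 \qquad\bigl(\im\tau\ge1/(2\sqrt M)\bigr).
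\]
\end{lemma}

\begin{proof}
Define $u$ and the exponents $\varepsilon_d$ by
\[
 u=\Delta(\tau)^{\varphi(M)}\prod_{d\mid M}\Delta(d\tau)^{-\mu(M/d)d}
  =\prod_{d\mid M}\Delta(d\tau)^{\varepsilon_d}.
\]
This has weight zero.  With $d*e=de/(d,e)^2$, one has
$\Delta(d\tau)|W_e=((d*e)/d)^6\Delta((d*e)\tau)$.  Therefore
\begin{equation}
 u_e=c_eq^{o_e}\prod_{d\mid M}\prod_{n\ge1}
 \bigl(1-q^{(d*e)n}\bigr)^{24\varepsilon_d},\qquad
 o_e=\varphi(M)e-\sum_{d\mid M}\mu(M/d)\,d\,(d*e).
 \label{eq:unit}
\end{equation}
Here $c_e\in\Q$ has numerator and denominator dividing $M^{6\varrho}$, where
$\varrho=\sum|\varepsilon_d|$.

The last sum in \eqref{eq:unit} is a product over $p\mid M$, with factor
$p^2-1$ if $p\nmid e$ and factor $0$ if $p\mid e$.  So $o_e>0$ for $e>1$, and
$\nu=-o_1=\varphi(M)(\sigma_1(M)-1)$.  Since $\varrho\le2\sigma_1(M)$ and
$\varphi(M)\ge\sqrt{M/2}$, we get $\varrho\sqrt M\le6\nu$.  In particular
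$M^{6\varrho}\le e^{36\nu}$.  Finally,
\[
 -\sum_{n\ge1}\log(1-e^{-2\pi ny})
 =\sum_{l\ge1}\frac1{l(e^{2\pi ly}-1)}\le\frac{\pi}{12y}.
\]
For $\im\tau\ge1/(2\sqrt M)$, the double product in \eqref{eq:unit} is
therefore at most $\exp(4\pi\varrho\sqrt M)\le e^{76\nu}$ in absolute value.
Thus $C_1=112$ is admissible.
\end{proof}

\begin{lemma}[Uniform bases]
\label{lem:bases}
There is $C_2\ge1$ such that, for $\kappa\in\{0,k\}$ and all large $t$, the
space $V_\kappa(t)$ has a basis $\cB_\kappa(t)$ of size at most $e^{C_2t}$,
with $rt+O(1)$ elements, each satisfying
\begin{equation}
 |f(\tau)|,\ |f_M(\tau)|\le e^{C_2t}|q|
 \qquad\bigl(\im\tau\ge1/(2\sqrt M)\bigr).
 \label{eq:basis-bound}
\end{equation}
\end{lemma}

\begin{proof}
By Riemann--Roch and (F1), there is $n_0\ge1$ such that, for $d\in\Sigma$ and
$n\ge n_0$, some $f_{d,n}\in V_\kappa(n)$ has a pole of exact order $n$ at $d$
and no other pole.  Choose such forms for $n_0\le n<n_0+\nu$, and define the
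others by $f_{d,n+\nu}=(u|W_d)f_{d,n}$.  The forms $f_{d,n}$ with $n\le t$,
together with a fixed basis of $V_\kappa(n_0-1)$, are a basis of
$V_\kappa(t)$.

Each basis element is one of finitely many fixed forms, multiplied by a power
of some $u|W_d$ with exponent at most $t/\nu$.  The expansion of $u|W_d$ at the
cusp $e$ is $u_{d*e}$, which has a pole only for $e=d$.  The fixed forms have
bounded denominators, and their expansions at the cusps $1$ and $M$ are
$O(|q|)$ on the stated half-plane.  Lemma~\ref{lem:unit} now gives the result
with $C_2=C_1+2\pi+1$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
By taking $c$ small, we may assume that $2^{\omega(M)}/(k^2\log M)$ exceeds any
prescribed absolute constant, since otherwise the asserted bound is negative.
In particular, the standing assumptions of this section hold.

Let $\cV=\bigcup_tV_k(t)$ and $\Pi(F)=\Lambda(F,s)$.  If
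$G\in M_{2-k}^!(M)$ vanishes at $0$ and $\infty$, then $G(iy)$ and its
derivatives decay exponentially at both ends of $(0,\infty)$.  Integrating by
parts $s$ times gives
\begin{equation}
 \Lambda(D^{k-1}G,s)=0.
 \label{eq:exact-M}
\end{equation}
If $D^{k-1}G\in\cV$ and $G$ has zero constant terms, then $G$ does vanish at
$0$ and $\infty$.  So $\Pi$ satisfies the first assumption of
Proposition~\ref{prop:criterion}.

\smallskip
\noindent\emph{Step 1: a nonzero period.}
Since $M>13$ is squarefree, there is a nonzero rational cusp form $g$ of weight
two.  For a prime $p\mid M$, the form $pE_2(p\tau)-E_2(\tau)$ has positive
coefficients.  Hence
\[
 F_*=g^2\bigl(pE_2(p\tau)-E_2(\tau)\bigr)^{(k-4)/2}
\]
is a nonzero rational cusp form that is nonnegative on the imaginary axis.
Thus $\xi=\Lambda(F_*,s)>0$.

\smallskip
\noindent\emph{Step 2: the auxiliary function.}
Consider the disc $|q|\le2e^{-2\pi}$ in the variable $q$, and the discs
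$|\tau-iy|\le y/2$ for $y=(5/4)^l/\sqrt M\le1$ with $l\ge0$.  They lie in
the range of \eqref{eq:basis-bound}, and their halves cover the ray
$\tau=iy$, $y\ge1/\sqrt M$.  Take two copies of this family, one for $f$ and
one for $f_M$.  The total number $J$ of discs is at most an absolute constant
times $\log M$.

Apply Lemma~\ref{lem:small} to $\cB_0(m)$, which has at least $rm/2$ elements,
with
\[
 h=C_2k^2m,\qquad U=\theta m,\qquad
 \theta=\left(\frac{C_2k^2r}{220J}\right)^{1/2}.
\]
Our initial reduction allows us to assume $\theta\ge4C_2k^2$.  We obtain a
nonzero $R\in V_0(m)$, with integer coordinates at most $e^h$, such that
$|R|,|R_M|\le e^{-\theta m}$ on the ray.

\smallskip
\noindent\emph{Step 3: small periods.}
Put $\cF_m=\{Rf:f\in\cB_k(km)\}$.  For large $m$ this set has size at most
$e^{2C_2k^2m}$ and poles of order at most $(k+1)m$.  Splitting
\eqref{eq:Lambda-M} gives
\[
 \Lambda(F,s)=\int_{1/\sqrt M}^\infty
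 \bigl(F(iy)y^{s-1}+i^kM^{k/2-s}F_M(iy)y^{k-s-1}\bigr)\,dy.
\]
By \eqref{eq:basis-bound}, $\Pi(Rf)=O(e^{(C_2k-\theta)m})$.  So
$|\Pi|\le e^{-\theta m/2}$ on $\cF_m$ for large $m$.

\smallskip
\noindent\emph{Step 4: the spanning property.}
Apply Lemma~\ref{lem:division} with
\[
 Y=(k+1)m\Sigma-[0]-[\infty],\qquad Z=\operatorname{div}R+m\Sigma.
\]
Here $\deg Y-k\deg Z=rm-2$, which is large.  We obtain
$F_*=RF+D^{k-1}G$, where $F$ is a section of $\cL_k(Y-m\Sigma)$ and $G$
vanishes at $0$ and $\infty$.  We may take $F$ rational, so that
$F\in V_k(km)$.  By \eqref{eq:exact-M},
$\xi=\Pi(RF)\in\spn\Pi(\cF_m)$.  Proposition~\ref{prop:criterion} now gives
\begin{equation}
 \dim\Pi(\cV)\ge\frac{\theta}{20C_2k^2}
 \ge\frac ck\left(\frac{2^{\omega(M)}}{\log M}\right)^{1/2}.
 \label{eq:level-bound}
\end{equation}

\smallskip
\noindent\emph{Step 5: removal of the Eisenstein series.}
The constant term of $E_k(d\tau)$ at the cusp $e$ is $((d*e)/d)^{k/2}$.  The
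matrix $((d*e)^{k/2})_{d,e}$ is the tensor product of the invertible matrices
$\left(\begin{smallmatrix}1&p^{k/2}\\p^{k/2}&1\end{smallmatrix}\right)$.  So
every $F\in\cV$ is the sum of a form in $S_k^\circ(M)_\Q$ and a form
$E=\sum b_dE_k(d\tau)\in\cV$ with $b_d\in\Q$.  By analytic continuation,
\[
 \Lambda(E,s)=-\frac{2k}{B_k}(2\pi)^{-s}\Gamma(s)\zeta(s)\zeta(s-k+1)
 \sum_{d\mid M}b_dd^{-s},
\]
where $B_k$ is the Bernoulli number.  At $s=1$ the pole of $\zeta(s)$ is
cancelled by a trivial zero.  These values lie on one rational line, so
$\dim\cP_{k,s}(M)\ge\dim\Pi(\cV)-1$.  With \eqref{eq:level-bound}, this proves
the theorem.
\end{proof}

\section{Closed geodesics in level one}
\label{sec:geodesic}

From now on $M=1$.  The only cusp is needed for the poles, so we replace the
imaginary axis by a compact path.  For
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, put
$Q_g(\tau)=c\tau^2+(d-a)\tau-b$.  For hyperbolic $\gamma\in\SL_2(\Z)$ and
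$F\in M_k^!(1)$ with $k=2l+2\ge2$, define
\[
 \cC(F,\gamma)=\int_i^{\gamma i}F(\tau)Q_\gamma(\tau)^l\,d\tau.
\]
The differential is $\gamma$-invariant, so the base point $i$ may be replaced
by any other.  The two lemmas below are close to results in
\cite{KZ,Katok,GM}.  We prove them in the form required here.

\subsection{Cycle integrals and critical values}

Let $F\in S_k^!(1)$, and let $P$ be a polynomial of degree at most $k-2$.
Termwise integration gives a primitive $\Phi(P,\tau)$ of $FP$ of the form
$\sum_{n\ne0}q^np_n(\tau)$, with polynomials $p_n$.  Write $P|g=P|_{2-k}g$.
For $g\in\SL_2(\Z)$, the difference
\[
 c_F(g,P)=\Phi(P,g\tau)-\Phi(P|g,\tau)
\]
has derivative zero, and $c_F(gh,P)=c_F(g,P)+c_F(h,P|g)$.  For the standard
generators $T\tau=\tau+1$ and $S\tau=-1/\tau$, we have
\begin{equation}
 c_F(T,P)=0,\qquad c_F(S,\tau^{s-1})=-i^s\Lambda(F,s).
 \label{eq:cocycle}
\end{equation}
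The second identity follows by evaluating at $\tau=i$, where
$\Phi(\tau^{s-1},i)=-i^sI(F,s)$.  Also
$\cC(F,\gamma)=c_F(\gamma,Q_\gamma^l)$.

\begin{lemma}[Imaginary parts of cycle integrals]
\label{lem:cycle}
Let $\gamma$ be hyperbolic and let $k\ge2$ be even.
\begin{enumerate}
\item[(i)] $\cC(D^{k-1}G,\gamma)=0$ for all $G\in M_{2-k}^!(1)$.
\item[(ii)] $(2\pi)^{k/2}\im\cC(F,\gamma)\in\cP_k$ for all
$F\in M_k^!(1)_\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent\emph{Exact forms.}
For holomorphic $G$, put
$[G,P]=\sum_{\nu=0}^{k-2}(-1)^\nu G^{(k-2-\nu)}P^{(\nu)}$, a primitive of
$G^{(k-1)}P$.  By (F2), the difference $[G,P](g\tau)-[G|g,P|g](\tau)$ is
independent of $\tau$.  It depends only on a finite jet of $G$ at $g\tau$.
Since the jets at two points can be prescribed independently, it is zero.

Now let $G$ be modular with constant term $g_0$, and put $F=D^{k-1}G$.  Then
$\Phi(P,\cdot)=(2\pi i)^{1-k}[G-g_0,P]$, and so
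\begin{equation}
 c_F(g,P)=(2\pi i)^{1-k}g_0\bigl((P|g)^{(k-2)}-P^{(k-2)}\bigr).
 \label{eq:exact-cocycle}
\end{equation}
Since $Q_\gamma^l|\gamma=Q_\gamma^l$, this proves (i).  It also proves (ii) for
$k=2$, because $M_2^!(1)=D\C[j]$.  Assume from now on that $k\ge4$.

\smallskip
\noindent\emph{The Eisenstein series.}
Take the base point on the axis of $\gamma$, and unfold
$E_k=\frac12\sum_{(u,v)=1}(u\tau+v)^{-k}$.  This expresses $2\cC(E_k,\gamma)$
as a convergent sum of integrals of $Q_\gamma^l(u\tau+v)^{-k}d\tau$ between the
two real irrational fixed points of $\gamma$.  Each differential has a single
pole on the projective line, at a rational point.  It therefore has a
primitive in $\R(\tau)$, and $\cC(E_k,\gamma)$ is real.  So in (ii) we may
assume that $F\in S_k^!(1)_\Q$.

\smallskip
\noindent\emph{Cusp forms.}
Write $\gamma$ as a word in $S$ and $T$.  By \eqref{eq:cocycle},
$\cC(F,\gamma)$ is a rational combination of the numbers $i^s\Lambda(F,s)$,
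with coefficients independent of $F$.  The values $\Lambda(F,s)$ are real and
$\Lambda(F,k-1)=i^k\Lambda(F,1)$.  Hence
\[
 \im\cC(F,\gamma)=\sum_{\substack{1\le s\le k-3\\ s\ \mathrm{odd}}}
 \rho_s\Lambda(F,s),
\]
with $\rho_s\in\Q$ independent of $F$.  It remains to show that $\rho_1=0$.

A holomorphic form of weight $k$ is determined by its nonconstant coefficients.
On the space of such forms, the constant term is thus a finite rational
combination of the other coefficients.  By (F3) with $N_0=0$, and (F1), there
is then a rational $G\in M_{2-k}^!(1)$ with $g_0=1$.  For $F=D^{k-1}G$, formula
\eqref{eq:exact-cocycle} gives $\Lambda(F,1)\ne0$ and $\Lambda(F,s)=0$ for
$2\le s\le k-2$.  Now (i) forces $\rho_1=0$.
\end{proof}

\subsection{A geodesic with nonzero period}

\begin{lemma}[Choice of geodesic]
\label{lem:gamma}
There is a hyperbolic $\gamma\in\SL_2(\Z)$ with $\im\cC(\Delta,\gamma)\ne0$.
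\end{lemma}

\begin{proof}
Let $V$ be the dual of the space of real polynomials of degree at most $10$.
Then $z(g)=\im c_\Delta(g,\cdot)$ is a cocycle with values in $V$.  It is not a
coboundary.  Indeed, if $z(g)=gv-v$, then $z(T)=0$ shows that $v$ vanishes on
all polynomials of degree at most $9$.  This gives $z(S)(\tau^2)=0$.  But
$z(S)(\tau^2)=\Lambda(\Delta,3)=\Lambda(\Delta,9)$, which is nonzero by the
Euler product.

Let $H$ be the Zariski closure of the group $\{(z(g),g)\}$ in
$V\rtimes\SL_2$.  It maps onto $\SL_2$, so $H\cap V$ is an invariant subspace
of the irreducible representation $V$.  If this subspace were zero, then $z$
would extend to an algebraic cocycle of $\SL_2$, and would be a coboundary by
complete reducibility.  Hence $H=V\rtimes\SL_2$.  The nonzero regular function
\[
 (v,g)\longmapsto v(Q_g^5)\prod_{t=-2}^{2}(\operatorname{tr}g-t)
\]
is therefore nonzero at some point $(z(\gamma),\gamma)$.
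\end{proof}

We fix such a $\gamma$ once and for all, and put
\[
 \mathfrak d=(\operatorname{tr}\gamma)^2-4,\qquad
 \xi=(2\pi)^6\im\cC(\Delta,\gamma)\ne0.
\]

\section{Level one and growing weight}
\label{sec:weight}

We now construct an algebra of functions along the geodesic whose integrals
reduce to cycle integrals.  Its part of degree at most $w$ has rank $(w+1)^2$
over $\Q[j]$, but involves only weights $O(w)$.

\subsection{The differential algebra of the geodesic}

Let $\MM=\Q[E_4,E_6,\Delta^{-1}]=\bigoplus_\kappa M_\kappa^!(1)_\Q$, with the
Serre derivative $\vartheta=D-\kappa E_2/12$ in weight $\kappa$.  Put
\[
 \cO=\Q[A,A_1,A_2]/(A_1^2-2AA_2+\mathfrak d),\qquad \cR=\MM\otimes\cO,
\]
where $A,A_1,A_2$ have weights $-2,0,2$.  Define derivations of $\cO$ by
\[
 N_+:(A,A_1,A_2)\mapsto(A_1,A_2,0),\qquad
 N_-:(A,A_1,A_2)\mapsto(0,A,A_1).
\]
Extend $\vartheta$ to a derivation of $\cR$, of weight two, by letting it act
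on $\cO$ as $N_+-(E_4/72)N_-$.

The derivations $N_\pm$ generate $\mathfrak{sl}_2$.  Over $\C$, the ring $\cO$
is the coordinate ring of the sphere, with its infinitesimal rotations.  The
decomposition into spherical harmonics gives
\[
 \cO=\bigoplus_{l\ge0}H_l,\qquad
 H_lH_{l'}\subseteq\bigoplus_{n\le l+l'}H_n,
\]
where $H_l$ is absolutely irreducible with basis $N_+^iA^l$, $0\le i\le2l$.
By triangularity, the elements $\vartheta^i(A^l)$ with $0\le i\le2l$ are an
$\MM$-basis of $\MM\otimes H_l$.

Let $a(\tau)$ be a complex polynomial of degree at most two with
$(Da)^2-2aD^2a=-\mathfrak d$.  With $\epsilon=E_2/12$, define a homomorphism of
$\MM$-algebras by
\[
 \ev_a:\quad A\mapsto a,\quad A_1\mapsto Da+2\epsilon a,\quad
 A_2\mapsto D^2a+2\epsilon Da+2\epsilon^2a.
\]
This respects the defining relation.  Using
$D\epsilon=\epsilon^2-E_4/144$ and $D^3a=0$, one checks on the generators that
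\begin{equation}
 \ev_a(\vartheta X)=(D-\kappa\epsilon)\ev_a(X)
 \qquad(X\text{ of weight }\kappa).
 \label{eq:ev}
\end{equation}
The polynomial $a=2\pi Q_\gamma$ is admissible, and we write $\ev$ for the
corresponding map.  This polynomial has weight $-2$ under $\gamma$.  By
\eqref{eq:ev}, $\ev(X)$ has weight $\kappa$ under $\gamma$ whenever $X$ has
weight $\kappa$.

Let $\cA_l$ be the weight-zero part of $\MM\otimes H_l$, and put
$\cA=\bigoplus_l\cA_l$ and $\cA_{\le w}=\bigoplus_{l\le w}\cA_l$.  Each
$M_\kappa^!(1)_\Q$ is free of rank one over $\Q[j]$, so $\cA_l$ is free of rank
$2l+1$.  Fix a basis $\mathscr B_l$ of $\cA_l$, and put
$\mathscr B_{\le w}=\bigcup_{l\le w}\mathscr B_l$.  The \emph{$j$-degree} of an
element of $\cA$ is the largest degree of its coordinates.  The derivation
$\partial=(E_4E_6/\Delta)\vartheta$ preserves each $\cA_l$, and
$\partial j=p(j)$, where $p(j)=-j(j-1728)$.

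For $X\in\cA$, define
\begin{equation}
 \Pi_\gamma(X)=\im\Bigl(2\pi\int_i^{\gamma i}\ev(X)\,Dj\,d\tau\Bigr).
 \label{eq:Pi-gamma}
\end{equation}
This vanishes if $X\,Dj\in\vartheta\cA$, since the integrand then has a
$\gamma$-invariant primitive.  Write
$X\,Dj=\sum_l\sum_{i\le2l}F_{l,i}\,\vartheta^i(A^l)$ with $F_{l,i}\in\MM$, and
put
\begin{equation}
 \red_l(X)=\sum_{i=0}^{2l}(-\vartheta)^iF_{l,i}\in M_{2l+2}^!(1)_\Q.
 \label{eq:red}
\end{equation}
Integration by parts gives
\begin{equation}
 \Pi_\gamma(X)=\sum_l(2\pi)^{l+1}\im\cC(\red_l(X),\gamma).
 \label{eq:Pi-red}
\end{equation}

\subsection{The differential modules}

Put $\KK=\Q(j)$, $\LL=\Q((1/j))=\Q((q))$, and
$\cM_l=\KK\otimes_{\Q[j]}\cA_l$.  On functions and on $q$-series, $\partial$
acts as $(E_4E_6/\Delta)D=p(j)\,d/dj$.  A \emph{submodule} is a
$\partial$-stable $\KK$-subspace.  A map is \emph{horizontal} if it is
$\KK$-linear and commutes with $\partial$.

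\begin{lemma}[Structure of the modules]
\label{lem:modules}
\leavevmode
\begin{enumerate}
\item[(i)] The $\cM_l$ are irreducible and pairwise nonisomorphic.
\item[(ii)] A horizontal map $\cM_5\to\LL$ sends $E_4E_6A^5$ to a rational
multiple of the $q$-series $E_4E_6$.
\item[(iii)] For each $l\ge0$ there is a horizontal map
$\iota:\cM_5\to\cM_l\otimes_\KK\cM_{l+5}$ whose composite with multiplication
is the inclusion of $\cM_5$ in $\KK\otimes\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the field of meromorphic functions on $\HH$, or the field
$\C((q))(\tau)$ with $\tau$ an indeterminate and $D\tau=1/(2\pi i)$.  In both
cases the constants are $\C$.  The horizontal maps from an $n$-dimensional
module to $\Omega$ therefore form a complex space of dimension at most $n$.

By \eqref{eq:ev}, each $\ev_a$ is horizontal on $\cM_l$.  It sends $GA^l$ to
$Ga^l$ for $G\in\MM$ of weight $2l$.  The set of admissible $a$ is stable under
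$\SL_2(\C)$, so the powers $a^l$ span all polynomials of degree at most $2l$.
By the dimension bound, the horizontal maps $\cM_l\to\Omega$ correspond
bijectively to these polynomials $P$, through $GA^l\mapsto GP$.  In the second
field, $GP$ lies in $\LL$ only if $P$ is a rational constant.  This proves
(ii).

In the first field, $\SL_2(\Z)$ acts by substitution and fixes $\KK$.  Its
action on horizontal maps is $P\mapsto P|g$, which is irreducible.  The maps
that vanish on a submodule of dimension $n$ form an invariant subspace.  This
subspace has dimension $2l+1-n$, by the dimension bound for the submodule and
the quotient.  So $n$ is $0$ or $2l+1$.  The dimensions of the $\cM_l$ are
distinct, and (i) follows.

For (iii), the Legendre polynomials satisfy
$\int_{-1}^1P_5P_lP_{l+5}\ne0$, because $P_5P_l$ has degree exactly $l+5$.
Hence the product $H_lH_{l+5}$ has nonzero projection to $H_5$.  Since $H_5$
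occurs only once in $\cO$, complete reducibility gives an
$\mathfrak{sl}_2$-map $H_5\to H_l\otimes H_{l+5}$ whose composite with
multiplication is the inclusion.  Its $\MM$-linear extension preserves weights
and commutes with $\vartheta$.  Take weight-zero parts and tensor with $\KK$.
\end{proof}

\subsection{The spanning property}

The next proposition replaces Step~4 of the preceding proof.  What matters is
that the coefficient of $m$ in the range of $b$ does not grow with $w$.

\begin{proposition}[Zero estimate]
\label{prop:zero}
For each $w$ there is $c_w$ with the following property.  If
$R\in\cA_{\le w}$ is nonzero and has $j$-degree at most $m$, then
\[
 \xi\in\spn\bigl\{\Pi_\gamma(j^bRe):
 0\le b\le m+c_w,\ e\in\mathscr B_{\le w+5}\bigr\}.
\]
\end{proposition}

\begin{proof}
Let $n\ge1$, and let $\chi:\R\to\Q$ be a $\Q$-linear map with $\chi(\xi)\ne0$.
Put $\ell=\chi\circ\Pi_\gamma$, and suppose that
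\begin{equation}
 \ell(j^bRe)=0\qquad(0\le b<n,\ e\in\mathscr B_{\le w+5}).
 \label{eq:vanishing}
\end{equation}
It suffices to prove that $n\le m+c_w$, with $c_w$ depending only on $w$.

\smallskip
\noindent\emph{Step 1: a generating series.}
For $X\in\cA$, put
\[
 \cS(X)=\sum_{b\ge0}\ell(j^bX)j^{-b-1}\in\LL.
\]
Let $\Res$ denote the coefficient of $j^{-1}$.  Then
$\Res(f\cS(X))=\ell(fX)$ for $f\in\Q[j]$.  An element $y\in\LL$ is a polynomial
exactly when $\Res(fy)=0$ for all such $f$.  Since
$\vartheta(pfX)=((pf)'X+f\partial X)\,Dj$, we have
\[
 \Res(f\,\partial\cS(X))=-\Res((pf)'\cS(X))=-\ell((pf)'X)=\ell(f\,\partial X).
\]
Consequently
\begin{equation}
 \cS(fX)\equiv f\cS(X),\qquad \cS(\partial X)\equiv\partial\cS(X)
 \pmod{\Q[j]}.
 \label{eq:S-horizontal}
\end{equation}
So $\cS$ induces a horizontal map $\overline\cS:\KK\otimes\cA\to\LL/\KK$.

\smallskip
\noindent\emph{Step 2: the restriction of $\overline\cS$ to $\cM_5$ has no
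horizontal lift to $\LL$.}
Suppose that it has one, and put $X_0=E_4E_6A^5$.  By
Lemma~\ref{lem:modules}(ii), $\cS(X_0)-c_0E_4E_6\in\KK$ for some $c_0\in\Q$.
Let $f\in\Q[j]$ be a denominator of this rational function, and put
$F_1=fE_4E_6\,Dj$.  For $y\in\LL$ we have $\Res(y)=-\CT(y\,Dj)$.  Hence, for
every $g\in\Q[j]$,
\begin{equation}
 \chi\bigl((2\pi)^6\im\cC(gF_1,\gamma)\bigr)=\ell(fgX_0)=-c_0\CT(gF_1).
 \label{eq:split}
\end{equation}
Apply Lemma~\ref{lem:division} to $\Delta$, with $Z$ a large multiple of the
zeros of $F_1$ away from the cusp, and $Y$ a much larger multiple of the cusp.
This gives $\Delta=gF_1+D^{11}G$ with $g\in\Q[j]$.  For this $g$ the right side
of \eqref{eq:split} is zero.  By Lemma~\ref{lem:cycle}(i), the left side is
$\chi(\xi)\ne0$, a contradiction.

\smallskip
\noindent\emph{Step 3: a cyclic extension.}
Let $I$ be the set of $l$ for which $R$ has a nonzero component in $\cA_l$.
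Put
\[
 \cM=\bigoplus_{l\in I}\cM_l,\qquad \cM'=\bigoplus_{l\in I}\cM_{l+5},
\]
of dimensions $\mu<\mu'$, with bases $\mathscr B$ and $\mathscr B'$ made up of
the $\mathscr B_l$.  By Lemma~\ref{lem:modules}(i), the submodules of $\cM$ and
$\cM'$ are the sums of their displayed components.  In particular, $R$
generates $\cM$.  Define
\[
 \cE=\bigl\{(x,\psi)\in\cM\times\Hom_\KK(\cM',\LL):
 \psi(y)\equiv\overline\cS(xy)\ (\mathrm{mod}\ \KK)
 \text{ for all }y\in\cM'\bigr\}.
\]
This is a differential module under
$\partial(x,\psi)=(\partial x,\ \partial\circ\psi-\psi\circ\partial)$, and
there is an exact sequence
\[
 0\longrightarrow\Hom_\KK(\cM',\KK)\longrightarrow\cE
 \longrightarrow\cM\longrightarrow0.
\]
For $x\in\cM\cap\cA$, let $\psi_x$ be the $\KK$-linear map with
$\psi_x(e')=\cS(xe')$ for $e'\in\mathscr B'$.  We claim that
$v=(R,\psi_R)$ generates $\cE$.

Let $\cN$ be the submodule generated by $v$.  It maps onto $\cM$.  If
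$\cN\ne\cE$, then $\cN\cap\Hom_\KK(\cM',\KK)$ is a proper submodule of
$\Hom_\KK(\cM',\KK)$.  Its annihilator in $\cM'$ is a nonzero submodule, and so
contains $\cM_{l+5}$ for some $l\in I$.  For $y\in\cM_{l+5}$ and
$(x,\psi)\in\cN$, the value $\psi(y)$ then depends only on $x$ and $y$.  This
defines a horizontal map
\[
 \cM\otimes_\KK\cM_{l+5}\longrightarrow\LL,\qquad x\otimes y\longmapsto\psi(y),
\]
which lifts $x\otimes y\mapsto\overline\cS(xy)$.  Composing it with the map
$\iota$ of Lemma~\ref{lem:modules}(iii) contradicts Step~2.  The claim follows.

\smallskip
\noindent\emph{Step 4: the determinant.}
By Step~3, the elements $\partial^iv$ with $0\le i<\mu+\mu'$ are a $\KK$-basis
of $\cE$.  Let $\cE_0$ consist of the pairs $(x,\psi)$ with $x\in\cM\cap\cA$
and $\psi(y)\equiv\cS(xy)$ modulo $\Q[j]$ for all $y\in\cM'\cap\cA$.  By
\eqref{eq:S-horizontal}, $\cE_0$ is a $\partial$-stable $\Q[j]$-module
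containing $v$.  It is free.  A basis consists of the pairs $(e,\psi_e)$ for
$e\in\mathscr B$, together with the basis of $\Hom_\KK(\cM',\KK)$ dual to
$\mathscr B'$.

Attach to $(x,\psi)$ the row in $\LL^{\mu+\mu'}$ formed by the coordinates of
$x$ and the values $\psi(e')$, $e'\in\mathscr B'$.  The rows attached to the
basis of $\cE_0$ form a unitriangular matrix.  Therefore the determinant $W$ of
the rows attached to the $\partial^iv$ is a nonzero polynomial in $j$.

In the row of $v$, the first $\mu$ entries have degree at most $m$ in $j$.  By
\eqref{eq:vanishing}, the last $\mu'$ entries have degree at most $-n-1$.  The
operator $\partial$ acts on the two blocks separately, through $p\,d/dj$ and
its polynomial matrices in the bases $\mathscr B_l$, $l\le w+5$.  Since
$\mu+\mu'\le2(w+6)^2$, the degrees in all the rows exceed those for $v$ by at
most a constant $c'$ depending only on $w$.  Hence
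\[
 0\le\deg W\le\mu(m+c')+\mu'(c'-n-1).
\]
As $\mu<\mu'$, this gives $n\le m+2c'$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Since $\cP_{12}\ne0$, it suffices to treat $K=4w+12$ with $w$ large.  Let
$\cV=\bigoplus_{l\le2w+5}M_{2l+2}^!(1)_\Q$, and define
\[
 \Pi\bigl((F_l)_l\bigr)=\sum_l(2\pi)^{l+1}\im\cC(F_l,\gamma).
\]
By Lemma~\ref{lem:cycle}, $\Pi$ vanishes on tuples of exact forms and
$\Pi(\cV)\subseteq\cP_K$.

\smallskip
\noindent\emph{The auxiliary function.}
Fix a path from $i$ to $\gamma i$, and $J$ closed discs in $\HH$ whose halves
cover it.  Choose $C_3\ge1$ with $|j|\le e^{C_3-1}$ on these discs and on the
strip $1/2\le\im\tau\le3/2$.  The numbers $J$ and $C_3$ are absolute, and we
assume $w\ge C_3$.

For large $m$, the $(w+1)^2(m+1)$ functions $\ev(j^ae)$, with $0\le a\le m$ and
$e\in\mathscr B_{\le w}$, are bounded by $e^{wm}$ on the discs.  Apply
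Lemma~\ref{lem:small} with
\[
 h=wm,\qquad U=\theta m,\qquad \theta=\left(\frac{w^3}{110J}\right)^{1/2}.
\]
For large $w$ we have $\theta\ge8w$.  We obtain a nonzero $R\in\cA_{\le w}$ of
$j$-degree at most $m$, with integer coefficients at most $e^{wm}$, such that
$|\ev(R)|\le e^{-\theta m}$ on the path.

\smallskip
\noindent\emph{Small periods and their span.}
Let $\cF_m\subset\cV$ be the set of tuples $(\red_l(j^bRe))_l$ with
$0\le b\le2m$ and $e\in\mathscr B_{\le w+5}$.  By \eqref{eq:Pi-red} and
\eqref{eq:Pi-gamma}, the value of $\Pi$ on such a tuple is
\[
 \Pi_\gamma(j^bRe)=O\bigl(e^{(2C_3-\theta)m}\bigr).
\]
So $|\Pi|\le e^{-\theta m/2}$ on $\cF_m$ for large $m$.  Once $m\ge c_w$,
Proposition~\ref{prop:zero} gives $\xi\in\spn\Pi(\cF_m)$.

\smallskip
\noindent\emph{Sizes.}
Each $j^bRe$ is a sum of $O(m)$ terms $j^ae'e$, with $a\le3m$,
$e'\in\mathscr B_{\le w}$, and integer coefficients at most $e^{wm}$.  By
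\eqref{eq:red}, $\red_l(j^ae'e)$ is a sum of $2l+1$ terms
$(-\vartheta)^i(j^aF)$, where $i\le2l$ and $F$ belongs to a finite list
depending only on $w$.

These terms have poles of order at most $3m+O(1)$.  Their denominators are
bounded independently of $m$, because $j$ and $E_2$ have integer coefficients.
By Cauchy's estimates in the strip, they are $O(e^{3C_3m})$ on $\im\tau=1$.
For large $m$, the components of $\cF_m$ therefore have poles of order at most
$4m$ and size at most $e^{5wm}$.

Proposition~\ref{prop:criterion}, with $\alpha=4$, $\eta=5w$, and
$\beta=\theta/2$, now gives
\[
 \dim_\Q\cP_K\ge\frac{\theta}{20w+32K}\ge c\sqrt K.
 \qedhere
\]
\end{proof}

\end{document}
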